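# Batalin–Vilkovisky algebras of non-projective Lie–Rinehart algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(A,L)$ be a Lie–Rinehart algebra with universal algebra $U$, and let $\partial$ be an exact generator of the Gerstenhaber algebra $\Lambda_AL$. For projective $L$, Huebschmann identified the homology of the Batalin–Vilkovisky (BV) algebra $(\Lambda_AL,\partial)$ with $\operatorname{Tor}^U(A_\partial,A)$. We prove this for flat $L$. We obtain the relative Tor for every $L$ over a Dedekind domain and, over the rationals, whenever $L$ is a pure submodule of a module with a connection. This last condition is equivalent to a strong form of the Poincaré–Birkhoff–Witt theorem. The statement without hypotheses is false, already for a Poisson algebra of dimension four and over a polynomial ring in two variables. In fact, $U$ does not determine the BV homology. We also extend the correspondence between generators and connections on the top exterior power to modules with a finite projective resolution and, together with duality, to all finitely generated modules over normal Noetherian domains.

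## Introduction

A Lie–Rinehart algebra $(A,L)$ gives rise to a Gerstenhaber algebra $\Lambda_AL$ and to an associative algebra $U=U(A,L)$. Huebschmann [6] showed that the exact generators $\partial$ of $\Lambda_AL$ are the same as the right $U$-module structures $A_\partial$ on $A$. His further results rest on projectivity. For projective $L$, the BV algebra $(\Lambda_AL,\partial)$ computes $\operatorname{Tor}^U(A_\partial,A)$. If $L$ also has finite rank $n$, then generators correspond to connections on $\Lambda^n_AL$, and the BV homology is the cohomology of $L$ with values in $\Lambda_A^nL$. In the presence of singularities $L$ is seldom projective, and our aim is to find out how much of this survives.

The statement one would like is that, *for every $L$, the BV algebra computes the relative Tor of the pair $(U,A)$*. It is asserted without proof in the arXiv version of [6], and its cohomological form appears in [8]. Behind it lies the Poincaré–Birkhoff–Witt (PBW) theorem $\operatorname{gr}U=S_AL$. Rinehart [18] proved this for projective $L$, and Lambre, Ospel and Vanhaecke [13] for certain singular Poisson hypersurfaces. It has since been claimed for all Poisson algebras over a field by Bavula [1, Theorem 3.5], and for all Lie–Rinehart algebras over a field of characteristic zero by Lamkin [14].

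We begin with the positive results. Call a module *admissible* if it is a pure submodule of a module with an $(A,L)$-connection. Theorem 1 says that, over the rationals, *the PBW theorem holds with arbitrary coefficients if and only if $L$ is admissible*; there is also a version in arbitrary characteristic. Theorem 2 deduces that *the BV algebra then computes the relative Tor, and that it computes the absolute Tor when $L$ is flat*. As a corollary, *over a Dedekind domain the relative statement needs no hypothesis on $L$*.

Next we show that the general statement is false. The comparison with the relative Tor is always bijective in degrees $0$ and $1$. By Theorem 3, *it fails in degree $2$ for a Poisson algebra of dimension four*. The same theorem gives *a Poisson algebra of dimension five for which $L\to U$ is not injective*, contrary to the claims of [1] and [14]. It also gives *two Lie–Rinehart algebras with the same $U$ and the same $A_\partial$ but different BV homology*. Hence no other derived functor over $U$ can repair the statement. By Theorem 4, *the comparison also fails over the affine plane*, so the corollary is sharp as regards dimension.

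Finally we turn to the top exterior power. By Theorem 5, *generators correspond to connections on a determinant of $L$* in two cases: when $L$ has a finite resolution by finitely generated projectives, and when $L$ is any finitely generated module over a normal Noetherian domain. In the second case Theorem 6 gives *duality for the reflexive hull of the BV algebra*.

Several ideas are borrowed. For Lie algebras, the PBW theorem over $\mathbb Q$-algebras and for limits of sums of cyclic modules is treated by Cohn [3] and Higgins [4], and our use of the Coxeter relations adapts the classical argument. The algebra $\mathcal T$ below is taken from Kapranov [9]. The link between connections and PBW maps is familiar for locally free modules [2], [15]. Our Poisson examples are modelled on Mathieu's finite-dimensional non-quantizable Poisson algebras [17]. Determinants of resolutions [10] were used by Lavau [16] to define the modular class of a singular foliation. A homotopy version of the first theorem of [6] is due to Vitagliano [19].

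## 1. Rinehart complexes, purity, and BV algebras

Let $R$ be a commutative ring, $A$ a commutative $R$-algebra and $L$ an $(R,A)$-Lie algebra. In this section $\otimes$ means $\otimes_A$. A *connection* on an $A$-module $M$ is an $R$-bilinear operation $(\alpha,m)\mapsto\nabla_\alpha m$ with $\nabla_{a\alpha}=a\nabla_\alpha$ and $\nabla_\alpha(am)=\alpha(a)m+a\nabla_\alpha m$.

The *Rinehart complex* $K=U\otimes\Lambda_AL$ has the differential [18]
$$
\begin{aligned}
d(u\otimes\alpha_1\wedge\dots\wedge\alpha_p)={}&\sum_i(-1)^{i-1}u\alpha_i\otimes\alpha_1\wedge\dots\widehat{\alpha_i}\dots\wedge\alpha_p\\
&+\sum_{j<l}(-1)^{j+l}u\otimes[\alpha_j,\alpha_l]\wedge\alpha_1\wedge\dots\widehat{\alpha_j}\dots\widehat{\alpha_l}\dots\wedge\alpha_p .
\end{aligned}
$$
Its augmentation $U\to A$ is $u\mapsto u(1)$, with kernel $U_+=UL$.

A *generator* of $\Lambda_AL$ is an $R$-linear operator $D$ of degree $-1$ with
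$$[u,v]=(-1)^{|u|}\big(D(uv)-(Du)v-(-1)^{|u|}u\,Dv\big).\tag{1.1}$$
We use the following facts from [6, Theorems 1 and 2], which hold for every $L$. Restriction identifies generators with the $R$-linear maps $D\colon L\to A$ such that
$$D(a\alpha)=aD\alpha-\alpha(a).\tag{1.2}$$
The generator is *exact*, that is, $D^2=0$, if and only if
$$D[\alpha,\beta]=\alpha(D\beta)-\beta(D\alpha).\tag{1.3}$$
We then write $\partial$ for $D$. In this case $a\circ\alpha=a\,\partial\alpha-\alpha(a)$ defines a right $U$-module $A_\partial$, and $(\Lambda_AL,\partial)=A_\partial\otimes_UK$.

Let $B(A)$, with $B_p(A)=U^{\otimes(p+1)}\otimes A$, be the bar resolution. For a right $U$-module $N$, the relative Tor [5] is the homology of $N\otimes_UB(A)$. The terms of $K$ are induced from $A$, and $B(A)\to A$ is a homotopy equivalence over $A$. So there is a $U$-linear chain map $K\to B(A)$ over $A$, unique up to homotopy. It induces
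$$\kappa\colon H_*(N\otimes_UK)\longrightarrow\operatorname{Tor}^{(U,A)}_*(N,A).$$

**Lemma 1.** *For every $L$, the sequence $K_2\to K_1\to U_+\to0$ is exact, and $\kappa$ is bijective in degrees $0$ and $1$.*

*Proof.* Let $C=K_1/dK_2$, and let $\bar\alpha$ be the class of $1\otimes\alpha$. The formula $\alpha(a,c)=(\alpha(a),\alpha c+a\bar\alpha)$ makes $A\oplus C$ a left $U$-module. The map $u\mapsto u(1,0)$ sends $u\alpha$ to $(0,u\bar\alpha)$, so $C\to U_+$ is bijective. Since $U=A\oplus U_+$ as a left $A$-module, both sides of $\kappa$ in degrees $0$ and $1$ are the cokernel and the kernel of $N\otimes_UU_+\to N$. ∎

Let $\mathcal T$ be the $R$-algebra generated by the algebra $A$ and the left $A$-module $L$, subject only to $\alpha a-a\alpha=\alpha(a)$. Left $\mathcal T$-modules are modules with a connection, and right $\mathcal T$-modules are modules with a right connection in the sense of [6]. The element
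$$r(\alpha,\beta)=\alpha\beta-\beta\alpha-[\alpha,\beta]\in\mathcal T$$
is alternating and $A$-bilinear in $\alpha,\beta$, and it commutes with $A$. The algebra $U$ is the quotient of $\mathcal T$ by these elements. Both algebras are filtered by the number of factors from $L$.

A linear map is a *pure injection* if it is injective after tensoring with every module. As in the introduction, $M$ is *admissible* if it has a pure injection into a module with a connection.

**Lemma 2.** (a) *Exterior powers of admissible modules are admissible.*

(b) *If a submodule $M'\subset M$ has a connection and $M/M'$ is flat, then $M$ is admissible.*

*Proof.* (a) A pure injection is a filtered colimit of split injections, so $\Lambda_A^p$ preserves pure injections. Connections pass to exterior powers.

(b) Every injective module $I$ has a right connection. Indeed, $A\to\mathcal T$ splits on the left, so $I\to I\otimes\mathcal T$ is injective. It therefore has a right $A$-linear retraction $\pi$, and we put $x\alpha=\pi(x\otimes\alpha)$.

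The functor $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$ interchanges left and right $\mathcal T$-modules. As $(M/M')^+$ is injective, $M^+\cong(M/M')^+\oplus M'^+$ has a right connection. Hence $M^{++}$ has a connection, and $M\to M^{++}$ is a pure injection. ∎

Even for Lie algebras the PBW theorem can fail in positive characteristic [3], [4]. We therefore impose the following condition.

> **(H)** Either $A$ is a $\mathbb Q$-algebra, or $L$ is a filtered colimit of direct summands of finite direct sums of cyclic modules.

Flat modules satisfy (H), by Lazard's theorem. So do all modules over a Dedekind domain, by the structure theorem for finitely generated modules.

For an $A$-module $N$, filter $N\otimes K$ by the images of the modules $\bigoplus_pN\otimes U_{n-p}\otimes\Lambda^p_AL$. There is a canonical surjection of complexes
$$N\otimes S_AL\otimes\Lambda_AL\longrightarrow\operatorname{gr}(N\otimes K),\tag{1.4}$$
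where the source carries the Koszul differential.

**Theorem 1.** *Assume* (H). *The following are equivalent.*

(i) *$L$ is admissible.*

(ii) *$L\to U$ is a pure injection of left $A$-modules.*

(iii) *The map* (1.4) *is bijective for every $A$-module $N$.*

*In particular, $\operatorname{gr}U=S_AL$ when these conditions hold.*

*Proof.* The component $N\otimes L$ of (1.4) shows that (iii) implies (ii). Since $U$ has a connection, (ii) implies (i). Assume (i). By Lemma 2(a) it suffices to prove that
$$\operatorname{gr}_n(N\otimes U\otimes M)=N\otimes S^n_AL\otimes M\tag{1.5}$$
for every admissible $M$. Put $X=N\otimes\mathcal T\otimes M$, let $X_n$ be the image of $N\otimes\mathcal T_n\otimes M$, and put $G_n=N\otimes L^{\otimes n}\otimes M$.

*Step 1: the canonical surjection $G_n\to X_n/X_{n-1}$ is bijective.* Choose pure injections $L\subset\widetilde L$ and $M\subset\widetilde M$ into modules with connections. The module $W=T_A(\widetilde L)\otimes\widetilde M$ has the tensor product connection $\nabla$, and
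$$\alpha\cdot w=\alpha\otimes w+\nabla_\alpha w$$
is another connection on it. The latter defines a filtered map
$$\Psi\colon X\to N\otimes W,\qquad \nu\otimes t\otimes m\mapsto\nu\otimes t\cdot m .$$
The composite of $G_n\to X_n/X_{n-1}$ with $\operatorname{gr}\Psi$ is the natural map $G_n\to N\otimes\widetilde L^{\otimes n}\otimes\widetilde M$. This is injective by purity.

*Step 2: an action of the symmetric group $\Sigma_n$.* Let $Y_n\subset X_n$ be spanned by the elements $\nu\otimes t\,r(\alpha,\beta)\,t'\otimes m$ with $t\in\mathcal T_i$, $t'\in\mathcal T_j$ and $i+j+2\le n$. Then $N\otimes U\otimes M=X/\bigcup_nY_n$. By Step 1 there is an exact sequence
$$0\to X_{n-1}/Y_{n-1}\to X_n/Y_{n-1}\xrightarrow{\ \sigma\ }G_n\to0.\tag{1.6}$$
For $1\le i<n$ define $r_i\colon G_n\to X_n/Y_{n-1}$ by
$$r_i(\nu\otimes\alpha_1\otimes\dots\otimes\alpha_n\otimes m)=\nu\otimes\alpha_1\cdots r(\alpha_i,\alpha_{i+1})\cdots\alpha_n\otimes m .$$
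This is well defined, since moving an element of $A$ past some $\alpha_j$ changes the right-hand side by an element of $Y_{n-1}$. The images of the $r_i$ span $Y_n/Y_{n-1}$. Moreover $\sigma r_i=1-\tau_i$, where $\tau_i$ interchanges $\alpha_i$ and $\alpha_{i+1}$. Put $s_i=1-r_i\sigma$, so that $\sigma s_i=\tau_i\sigma$. We check the Coxeter relations.

First, $r_i\tau_i=-r_i$ gives $s_i^2=1$. Next let $|i-j|\ge2$. Both $r_i(1-\tau_j)$ and $r_j(1-\tau_i)$ insert $r$ in the two positions $i$ and $j$, modulo $Y_{n-1}$. Hence $s_is_j=s_js_i$. Finally,
$$s_is_{i+1}s_i=1-(r_i+r_{i+1}\tau_i+r_i\tau_{i+1}\tau_i)\sigma,$$
and likewise with $i$ and $i+1$ interchanged. Let $\alpha,\beta,\gamma$ occupy the positions $i,i+1,i+2$. The difference of the two expressions in parentheses replaces $\alpha\beta\gamma$ by
$$\sum_{\rm cyclic}\big(r(\alpha,\beta)\gamma-\gamma\,r(\alpha,\beta)\big)=-\sum_{\rm cyclic}r([\alpha,\beta],\gamma).$$
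This equality follows from the Jacobi identities in $\mathcal T$ and in $L$. The resulting element lies in $Y_{n-1}$, which proves the braid relation.

Thus (1.6) is a sequence of $\Sigma_n$-modules. The action on the first term is trivial, and the coinvariants of the second are $X_n/Y_n$. We obtain an exact sequence
$$H_1(\Sigma_n,G_n)\xrightarrow{\ \delta\ }X_{n-1}/Y_{n-1}\to X_n/Y_n\to N\otimes S_A^nL\otimes M\to0.\tag{1.7}$$

*Step 3: $\delta=0$.* Over $\mathbb Q$ the source vanishes. In the other case of (H), every class in the source comes from $H_1(\Sigma_n,N\otimes C^{\otimes n}\otimes M)$ for some map $C\to L$, where $C=Ae_1\oplus\dots\oplus Ae_l$ is a direct sum of cyclic modules.

The module $N\otimes C^{\otimes n}\otimes M$ is a direct sum of induced modules. Each is induced from a summand $Z=N\otimes Ae_{j_1}\otimes\dots\otimes Ae_{j_n}\otimes M$ with $j_1\le\dots\le j_n$. The stabilizer $\Gamma$ of $Z$ acts trivially on $Z$ and is generated by the $\tau_i$ with $j_i=j_{i+1}$. By Shapiro's lemma, this summand contributes $\Gamma^{\rm ab}\otimes_{\mathbb Z}Z$ to $H_1$. The map $\delta$ sends $\tau_i\otimes g$ to $\pm r_i(g)$, which is zero because $r$ is alternating.

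So the maps $X_{n-1}/Y_{n-1}\to X_n/Y_n$ are injective, and their union is $N\otimes U\otimes M$. Now (1.7) gives (1.5). ∎

**Theorem 2.** *Let $N$ be a right $U$-module.*

(a) *If* (H) *holds and $L$ is admissible, then $\kappa$ is bijective. In particular, for every exact generator $\partial$,*
$$H_*(\Lambda_AL,\partial)\cong\operatorname{Tor}_*^{(U,A)}(A_\partial,A).$$

(b) *If $L$ is flat, then $K$ is a flat resolution of the $U$-module $A$. In particular, $H_*(\Lambda_AL,\partial)\cong\operatorname{Tor}_*^U(A_\partial,A)$.*

(c) *If $A$ is a $\mathbb Q$-algebra and $L$ has a connection, then $K$ is a relatively projective resolution of $A$. Hence $\operatorname{Alt}_A(L,M)$ computes $\operatorname{Ext}^*_{(U,A)}(A,M)$ for every left $U$-module $M$.*

*Proof.* Let $N'$ be an $A$-module. Under (H), the source of (1.4) for $N'$ is exact in each positive total polynomial degree. Over $\mathbb Q$ this follows from the Euler homotopy. For a cyclic module $C$, the Koszul complex in degree $n>0$ is the isomorphism $S^{n-1}C\otimes C\to S^nC$. Direct sums give tensor products of Koszul complexes, and exactness passes to retracts and filtered colimits. Theorem 1 therefore shows that
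$$N'\otimes K\to N'\ \text{ is a quasi-isomorphism for every $A$-module }N'.\tag{1.8}$$

(a) Let $E$ be the cone of $K\to B(A)$. Its terms are induced, say $E_p=U\otimes E'_p$, and $N'\otimes E$ is acyclic for every $N'$, by (1.8). Let $B(N)$, with $B_q(N)=N\otimes U^{\otimes(q+1)}$, be the bar resolution of $N$. Consider the double complex $B(N)\otimes_UE$. Each row
$$B_q(N)\otimes_UE=(N\otimes U^{\otimes q})\otimes E$$
is acyclic. Each column $B(N)\otimes E_p'$ resolves $N\otimes_UE_p$, because the standard contraction of $B(N)$ is right $A$-linear. Hence $N\otimes_UE$ is acyclic.

(b) A flat $L$ satisfies (H) and is admissible by Lemma 2(b), so (1.8) applies. The modules $\Lambda_A^pL$ are flat, so the $K_p$ are flat over $U$.

(c) In Step 1 take $N=A$, $\widetilde L=L$ and $\widetilde M=M=\Lambda_A^pL$. Then $\Psi$ is a filtered isomorphism of left $A$-modules. Applying $\Psi^{-1}$ to symmetric tensors and projecting to $U\otimes M$ splits the filtration of $K_p$ over $A$. A degreewise split extension of complexes with contractible quotient is split. So $K$ is isomorphic to the Koszul complex as a complex of $A$-modules, and $K\to A$ is a homotopy equivalence over $A$. ∎

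**Corollary.** *Let $A$ be a Dedekind domain, of any characteristic. For every $(R,A)$-Lie algebra $L$ we have $\operatorname{gr}U=S_AL$, and $\kappa$ is bijective for all $N$.*

*Proof.* The kernel of $L\to\operatorname{Der}_R(A)$ has the connection $\nabla_\alpha\beta=[\alpha,\beta]$. The image is torsion free, hence flat. So $L$ is admissible by Lemma 2(b), and (H) holds. ∎

## 2. The general statement is false

In this section $R=k$ is a field of characteristic zero, and $\otimes$ means $\otimes_k$. Given a Lie algebra $\mathfrak g$, consider the Poisson algebra
$$A=k\oplus\mathfrak g,\qquad xy=0,\quad\{x,y\}=[x,y]\qquad(x,y\in\mathfrak g).$$
Let $L$ be its module of Kähler differentials, with the usual Lie–Rinehart structure. It has the canonical exact generator $\partial(a\,h_b)=\{a,b\}$ of [6, (3.2)]. Here $h_b$ denotes the differential of $b$, and also its image in $U$. The BV homology is the Poisson homology of $A$.

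The module $L$ is generated by the $h_x$, $x\in\mathfrak g$, subject to $xh_x=0$, or equivalently $xh_y=-yh_x$. In $U$ we have
$$h_xy-yh_x=[x,y],\qquad h_xx=xh_x=0 .$$
Give $\mathfrak g\subset A$ weight $1$ and the $h_x$ weight $0$. Then $A$, $L$, $U$ and $K$ are graded and lie in weights $0$ and $1$.

The transpositions $(0\,i)$ generate $\Sigma_{p+1}$. So the weight one parts of $L^{\otimes_Ap}$ and of $\Lambda_A^pL$ are both $\Lambda^{p+1}\mathfrak g$, via
$$x_0h_{x_1}\cdots h_{x_p}\mapsto x_0\wedge\dots\wedge x_p .$$
Thus $\Lambda_A^pL=\Lambda^p\mathfrak g\oplus\Lambda^{p+1}\mathfrak g$. On the two summands $\partial$ is the Chevalley–Eilenberg boundary and its negative, whence
$$H_p(\Lambda_AL,\partial)=H_p(\mathfrak g)\oplus H_{p+1}(\mathfrak g).\tag{2.1}$$

**Theorem 3.** (a) *Let $\mathfrak g=\mathfrak{sl}_2$. Then $H_2(K)\neq0$, and*
$$H_2(\Lambda_AL,\partial)\cong k,\qquad\operatorname{Tor}_2^{(U,A)}(A_\partial,A)=0 .$$

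(b) *Let $\mathfrak g$ have the basis $x,y,z,w$, with $[x,y]=z$, $[x,z]=w$ and all other brackets of basis elements zero. Then $L\to U$ is not injective. Its image $\overline L$ is a $(k,A)$-Lie algebra with the same universal algebra and the same right module $A_\partial$, but*
$$\dim H_3(\Lambda_AL,\partial)=\dim H_3(\Lambda_A\overline L,\partial)+1 .$$

*Proof.* Let $x,y$ be elements of any Lie algebra $\mathfrak g$, and put $z=[x,y]$. In $U$ we have $z=xh_y-h_yx$. Hence, in $K_1=U\otimes_AL$,
$$h_xz\otimes h_y=-h_xh_y\otimes xh_y=h_xh_y\otimes yh_x=h_xh_yy\otimes h_x=0 .$$
This says that $zh_x\otimes h_y=-1\otimes[x,z]h_y$. Interchanging $x$ and $y$ gives $zh_y\otimes h_x=-1\otimes[y,z]h_x$. Since $zh_z=0$, we obtain
$$d(1\otimes\omega)=1\otimes\zeta,\qquad\text{where}\quad\omega=z\,h_x\wedge h_y,\quad\zeta=[y,z]h_x-[x,z]h_y.\tag{2.2}$$

(a) Choose $x,y$ with $[z,x]=2x$ and $[z,y]=-2y$. Then $\zeta=2(yh_x+xh_y)=0$, so $1\otimes\omega$ is a cycle of $K$. By (2.1), $H_2(\Lambda_AL,\partial)$ is one-dimensional and spanned by $\omega$. Hence $1\otimes\omega$ is not a boundary, and $H_2(K)$ is non-zero in weight one.

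The graded piece $\operatorname{gr}(K_2)$ coming from $U_j/U_{j-1}$ is a quotient of $L^{\otimes_A(j+2)}$. For $j\ge1$ this vanishes in weight one, since $\Lambda^4\mathfrak g=0$. So the weight one part of $K_2$ is spanned by $1\otimes\omega$. By Lemma 1, the surjection $K_1\to U_+$ is then bijective in weight one. Consequently every graded $k$-linear section of it is $A$-linear.

Put $Z=dK_2$. The sequences $0\to Z\to K_1\to U_+\to0$ and $0\to U_+\to U\to A\to0$ split over $A$, so
$$\operatorname{Tor}_2^{(U,A)}(A_\partial,A)=\ker\big(A_\partial\otimes_UZ\to A_\partial\otimes_UK_1\big).$$
The surjection $d\colon K_2\to Z$ maps $H_2(\Lambda_AL,\partial)$ onto this kernel, and it sends $\omega$ to zero.

(b) Here $\zeta=-wh_y$, which corresponds to $y\wedge w\neq0$ in $\Lambda^2\mathfrak g\subset L$. Applying $d$ to (2.2) shows that $\zeta$ maps to zero in $U$.

The kernel $\mathfrak z$ of $L\to U$ is a graded $A$-submodule and a Lie ideal, and it acts trivially on $A$. So $\overline L=L/\mathfrak z$ is a $(k,A)$-Lie algebra. The universal property gives $U(A,\overline L)=U$, and $A_\partial$ determines an exact generator of $\Lambda_A\overline L$.

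The homomorphism $U\to U(\mathfrak g)$ that kills weight one shows that $\mathfrak z$ lies in weight one. Hence the weight zero part of $\Lambda_A\overline L$ is still $\Lambda\mathfrak g$. The weight one part of $\Lambda_A^3\overline L$ vanishes, because $\zeta\wedge h_x\wedge h_z$ spans $\Lambda^4\mathfrak g$. Thus $H_3(\Lambda_A\overline L,\partial)=H_3(\mathfrak g)$. As $\mathfrak g$ is nilpotent, $H_4(\mathfrak g)=k$, and (2.1) finishes the proof. ∎

The failure is not caused by the nilpotent elements of $A$.

**Theorem 4.** *Let $P=k[s,t]$. There are a $(k,P)$-Lie algebra $L''$ and an exact generator $\partial$ of $\Lambda_PL''$ for which*
$$\kappa\colon H_3(\Lambda_PL'',\partial)\to\operatorname{Tor}_3^{(U(P,L''),P)}(P_\partial,P)$$
*is not injective.*

*Proof.* We transplant the cycle of Theorem 3(a) to the plane. Let $\mathfrak g=\mathfrak{sl}_2$.

*Step 1: a description of the Rinehart complex.* Let $\mathfrak g$ act by derivations on a commutative algebra $Q$. Let $J\subset Q\otimes\mathfrak g$ be a $\mathfrak g$-submodule whose elements act as zero on $Q$. Then $L_J=(Q\otimes\mathfrak g)/QJ$ is a $(k,Q)$-Lie algebra. Its universal algebra is the quotient of the smash product $Q\#U(\mathfrak g)$ by $QJ\,U(\mathfrak g)$.

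Let $M$ be a $Q$-module. We claim that $M\otimes_QK(Q,L_J)$ is the quotient of $M\otimes U(\mathfrak g)\otimes\Lambda\mathfrak g$, with the Chevalley–Eilenberg differential, by the elements
$$\sum_i m_i\otimes\xi_iu\otimes v,\qquad\sum_i m_i\otimes u_{(2)}\otimes\big(\operatorname{ad}(\overline{u_{(1)}})\xi_i\big)\wedge v.\tag{2.3}$$
Here $\sum m_i\otimes\xi_i$ runs through $MJ\subset M\otimes\mathfrak g$, while $u\in U(\mathfrak g)$ and $v\in\Lambda\mathfrak g$. We use Sweedler's notation, and the bar denotes the antipode.

The first family comes from the relations of the universal algebra. The relations of $\Lambda_QL_J$ contribute the elements $m\otimes u\otimes j\wedge v$, with $j=\sum q_i\otimes\xi_i\in J$. These equal $\sum m\,u_{(1)}(q_i)\otimes u_{(2)}\otimes\xi_i\wedge v$. This is the second expression in (2.3), evaluated on $m(u_{(1)}\cdot j)$ and $u_{(2)}$. Since $u\otimes j\mapsto u_{(2)}\otimes u_{(1)}\cdot j$ is a bijection of $U(\mathfrak g)\otimes J$, the claim follows.

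The complex therefore depends only on the vector space $M$ and the subspace $MJ\subset M\otimes\mathfrak g$. In particular, the weight one part of the complex $K$ of Theorem 3(a) is the complex attached to the space $\mathfrak g$ and the subspace $S^2\mathfrak g\subset\mathfrak g\otimes\mathfrak g$ of symmetric tensors.

*Step 2: an example with coefficients.* Let $\mathfrak g$ act linearly on $P=\bigoplus P_i$. Identify $P_2$ with $\mathfrak g^*$, and let $c\in P_2\otimes\mathfrak g$ be the canonical invariant. It acts as zero on $P$, since $P_3\otimes P_1^*$ has no invariants. Put $L'=(P\otimes\mathfrak g)/Pc$, with universal algebra $U'$ and Rinehart complex $K'$. The negative of the divergence is an exact generator $\partial$ for $L'$.

Define a graded $P$-module $M$ by
$$M_0=S^2\mathfrak g,\qquad M_1=M_0\otimes P_1,\qquad M_2=\mathfrak g,\qquad M_i=0\quad(i>2),$$
where $P_2=\mathfrak g^*$ maps $M_0$ to $M_2$ by contraction. Then $Mc=S^2\mathfrak g\subset M_2\otimes\mathfrak g$. By Step 1, the part of $M\otimes_PK'$ coming from $M_2$ is the weight one part of $K$. Hence
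$$H_2(M\otimes_PK')\neq0.\tag{2.4}$$

*Step 3: absorbing the coefficients.* Let $L''=L'\ltimes M'$, where $M'=U'\otimes_PM$ is an abelian ideal acting trivially on $P$. Extend $\partial$ by zero on $M'$. We now use a new weight, in which $M'$ has weight $1$ and $P$ and $L'$ have weight $0$.

Up to sign and a shift of degree by one, the weight one part of $(\Lambda_PL'',\partial)$ is $M'\otimes_{U'}K'$. Here $M'$ is a right module via $m\alpha=(\partial\alpha)m-\alpha m$. By (1.2) and (1.3), $\alpha\mapsto\partial\alpha-\alpha$ extends to an anti-involution of $U'$ fixing $P$; compare [11]. It identifies this right module with $M\otimes_PU'$. By (2.4), $H_3(\Lambda_PL'',\partial)$ is non-zero in weight one.

The weight one part of $U(P,L'')$ is the bimodule $V=U'\otimes_PM\otimes_PU'$. Indeed, $V$ maps onto it by multiplication. Conversely, the centralizer of $P$ in $V$ is a left $U'$-module under commutators with $L'$, and it contains $M$. This gives a map $M'\to V$, and hence a homomorphism from $U(P,L'')$ to the square-zero extension $U'\oplus V$. That homomorphism inverts the multiplication map.

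So the weight one part of the bar complex computing the relative Tor is
$$B(P_\partial)\otimes_PM\otimes_PB(P),$$
shifted by one, with both bar resolutions taken over $U'$. They are homotopy equivalent to $P$ as complexes of right and left $P$-modules respectively. The homology is therefore $M$, placed in degree $1$. Since $\kappa$ preserves weights, it kills the classes found above. ∎

## 3. Duality

We return to an arbitrary ground ring $R$, and define a determinant $\Delta$ of $L$ in two cases.

(a) If $L$ has a finite resolution $Q_\bullet$ by finitely generated projective modules, put $\Delta=\bigotimes_i(\det Q_i)^{\otimes(-1)^i}$, as in [10].

(b) If $A$ is a normal Noetherian domain and $L$ is finitely generated of rank $n$, put $\Delta=(\Lambda_A^nL)^{**}$.

In both cases $\operatorname{End}_A(\Delta)=A$. For $L$ projective of rank $n$, with the trivial resolution, $\Delta=\Lambda^n_AL$.

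**Theorem 5.** *In either case the adjoint action induces operators $\lambda_\alpha$ on $\Delta$, for $\alpha\in L$. The formula*
$$\nabla_\alpha=\lambda_\alpha-D\alpha\tag{3.1}$$
*is a bijection between generators $D$ of $\Lambda_AL$ and connections $\nabla$ on $\Delta$. Exact generators correspond to flat connections.*

*Proof.* For $X\in\operatorname{Der}_R(A)$, an *$X$-operator* on a module is an $R$-linear map $\theta$ with $\theta(am)=a\theta(m)+X(a)m$. Such operators pass to exterior powers, duals and tensor products by the Leibniz rule. In case (b) this gives an $X$-operator $\theta^\Delta$ on $\Delta$ for each $X$-operator $\theta$ on $L$.

In case (a) we first lift $\theta$ to a chain map consisting of $X$-operators $\theta_i$ on the $Q_i$. The projective module $Q_i$ has some $X$-operator $\theta_i'$. The map $\theta_{i-1}d-d\theta_i'$ is $A$-linear with values in the image of $d$, so $\theta'_i$ can be corrected by a linear map. Two lifts differ by a null-homotopic linear chain map, whose traces have alternating sum zero. Hence the induced operator $\theta^\Delta$ does not depend on the lift.

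In both cases $(X,\theta)\mapsto\theta^\Delta$ is $A$-linear and preserves commutators. Let $\varphi\in L^*$ and $\alpha\in L$. The endomorphism $\beta\mapsto\varphi(\beta)\alpha$ induces multiplication by $\varphi(\alpha)$ on $\Delta$. In case (b) this can be checked over the field of fractions. In case (a), let $\pi\colon Q_0\to L$ be the augmentation and choose $\tilde\alpha$ with $\pi\tilde\alpha=\alpha$. A lift is given by $q\mapsto\varphi(\pi q)\tilde\alpha$ on $Q_0$ and by zero on the other $Q_i$, and its trace is $\varphi(\alpha)$.

Put $\lambda_\alpha=(\operatorname{ad}\alpha)^\Delta$. Since $[a\alpha,\beta]=a[\alpha,\beta]-\beta(a)\alpha$, we get
$$\lambda_{a\alpha}=a\lambda_\alpha-\alpha(a),\qquad[\lambda_\alpha,\lambda_\beta]=\lambda_{[\alpha,\beta]} .$$
As $\operatorname{End}_A(\Delta)=A$, every connection has the form (3.1) for a unique $R$-linear map $D\colon L\to A$. The condition $\nabla_{a\alpha}=a\nabla_\alpha$ is exactly (1.2). Finally,
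$$[\nabla_\alpha,\nabla_\beta]-\nabla_{[\alpha,\beta]}=D[\alpha,\beta]-\alpha(D\beta)+\beta(D\alpha),$$
so flatness is (1.3). ∎

**Theorem 6.** *In case* (b), *let $\partial$ be an exact generator and $\nabla$ the corresponding flat connection. Then $\partial$ extends to the reflexive hull $(\Lambda_AL)^{**}=\bigoplus_p(\Lambda_A^pL)^{**}$, and*
$$H_p\big((\Lambda_AL)^{**},\partial\big)\cong H^{n-p}\big(\operatorname{Alt}_A(L,\Delta),d_\nabla\big).$$

*Proof.* Let $F$ be the field of fractions and $L_F=F\otimes_AL$. The bracket and the connection extend to $L_F$, and hence so does $\partial$, by (3.1). As in [7], consider the bijection
$$\Phi\colon\Lambda_F^pL_F\to\operatorname{Alt}_F^{n-p}(L_F,\Lambda_F^nL_F),\qquad\Phi_u(v)=u\wedge v .$$
For $v$ of degree $n-p+1$, expanding $d_\nabla$ by means of (3.1) gives
$$(d_\nabla\Phi_u)(v)=-[u,v]-u\wedge\partial v .$$
Since $u\wedge v=0$, this equals $(-1)^p\,\partial u\wedge v$ by (1.1). So $\Phi$ is an isomorphism of complexes up to sign.

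The modules $(\Lambda_A^pL)^{**}$ and $\operatorname{Alt}_A^{n-p}(L,\Delta)$ are reflexive lattices in the source and the target of $\Phi$. Each is thus the intersection of its localizations at the primes of height one. At such a prime, $L$ is the sum of a free module and a torsion module, and neither lattice depends on the torsion summand. Hence $\Phi$ carries one lattice onto the other. The second lattices form a subcomplex, so the first do too. ∎

**Remark.** The hull cannot be omitted. Let $k$ be a field of characteristic zero and $A=k[x_1,x_2,x_3]$. Let $L$ be generated by the rotation fields $e_1,e_2,e_3$, whose only relation is $\sum x_ie_i=0$. Then $L$ has rank $2$, but $\Lambda_A^3L=k$. For $\partial=-\operatorname{div}$ the element $e_1\wedge e_2\wedge e_3$ is a cycle, so $H_3(\Lambda_AL,\partial)=k$.

## 4. Some applications and concluding remarks

**(4.1) Singular foliations and quotient singularities.** Let $P$ be a polynomial ring over a field of characteristic zero. The standard flat connection on $\operatorname{Der}(P)$ restricts to a connection on $L$ in each of the following cases:

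- $A=P$ and $L=I\operatorname{Der}(P)$, for an arbitrary ideal $I$;
- $A=P^G$ and $L=\operatorname{Der}(P)^G$, for a finite linear group $G$.

These modules are in general not flat. In both cases $-\operatorname{div}$ is an exact generator. By Theorems 1 and 2, the PBW theorem holds, the Rinehart complex is a relatively projective resolution, and the BV algebra computes the relative Tor.

**(4.2) Existence of BV structures.** Krähmer and Rovi [12] gave a Lie–Rinehart algebra for which (1.2) has no solution. By Theorem 5 this cannot happen when $L$ has a finite resolution by finitely generated projectives, because the invertible module $\Delta$ has a connection. An exact generator then exists if and only if the class of the curvature in $H^2(\operatorname{Alt}_A(L,A))$ vanishes. In particular, one exists whenever $L$ has a finite resolution by finitely generated free modules.

**(4.3) The role of admissibility.** Under (H), admissibility is necessary and sufficient for the filtered statement (iii) of Theorem 1. Theorems 3 and 4 show that it cannot be dropped from Theorem 2(a). We do not claim that it is necessary for the bijectivity of $\kappa$ alone. The algebra $L''$ of Theorem 4 is not finitely generated. However, (2.4) shows that $\kappa$ already fails for the finitely generated algebra $L'$, with coefficients in the induced module $M\otimes_PU'$.
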